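\documentclass[11pt,reqno]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}

\title{\textbf{A short derivation of the particle model for block copolymers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourne, Peletier and Roper proved that a block copolymer energy, made up of a perimeter and a Wasserstein cost, Gamma-converges to an energy on atomic measures when the volume fraction of one phase vanishes. We give a short proof of this theorem, and of the accompanying compactness result, in every dimension $d\ge2$ and for every transport exponent $p\ge1$.

The proof sums the Sobolev inequality over a partition of unity and then applies H\"older's inequality. This gives a single estimate, which shows both that the limit is atomic and that the sharp lower bound holds. No concentration-compactness lemma, differentiation of measures or truncation of the sequence is needed, and the recovery sequence is explicit. We also give a direct proof that minimisers of the limit energy are centroidal power diagrams.
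\end{abstract}

\section{Introduction}
\label{Intro}

In a diblock copolymer melt two species, A and B, repel each other but are tied together in the same molecules, and so they can separate only on a small scale. When A is scarce it gathers into droplets. Bourne, Peletier and Roper \cite{BPR} made this picture rigorous by deriving a model of weighted point particles from a continuum energy. The purpose of this paper is to simplify their derivation.

\paragraph{The continuum energy.}
Fix $d\ge2$, $p\in[1,\infty)$ and a bounded Lipschitz domain $\Omega\subset\R^d$. Write
\[
\theta=\frac{d-1}{d},\qquad c_d=d\,\alpha(d)^{1/d},
\]
where $\alpha(d)$ is the volume of the unit ball. A ball of volume $V$ then has perimeter $c_dV^\theta$. For integers $n\ge2$, the rescaled densities of phase A with volume fraction $1/n$ form the set
\[
K_n=\Big\{v\in BV(\Omega;\{0,n\}) : \int_\Omega v\,dx=|\Omega|,\ \ v=0\text{ on }\partial\Omega\Big\},
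\]
where the boundary value is a trace. We identify $v$ with the measure $v\,dx$. Its energy is
\begin{equation}
\label{Fn}
F_{p,n}(v)=n^{-1/d}\int_\Omega|\nabla v|+W_p\Big(\frac{n-v}{n-1},v\Big),
\end{equation}
and $F_{p,n}=+\infty$ outside $K_n$. Here
\[
W_p(\mu,\nu)=\inf\Big\{\int_\Omega|x-T(x)|^p\,d\mu \;:\; T:\Omega\to\overline\Omega,\ T_\#\mu=\nu\Big\}
\]
for measures $\mu,\nu$ on $\overline\Omega$ of mass $|\Omega|$, with $\mu$ absolutely continuous.

\paragraph{The limit energy.}
Let $K$ consist of the finite or countable sums $\nu=\sum_i m_i\delta_{x_i}$ with distinct points $x_i\in\overline\Omega$ and masses $m_i>0$ such that $\sum_i m_i=|\Omega|$ and $\sum_i m_i^\theta<\infty$. Set
\begin{equation}
\label{F}
F_p(\nu)=c_d\sum_i m_i^\theta+W_p(1,\nu)\qquad\text{for }\nu\in K,
\end{equation}
where $1$ stands for Lebesgue measure on $\Omega$, and set $F_p=+\infty$ outside $K$. The main theorem of \cite{BPR} says that sequences of bounded energy accumulate only at elements of $K$, and that $F_{p,n}$ Gamma-converges to $F_p$. These are Theorems \ref{Comp} and \ref{Gamma} below.

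\paragraph{The idea of the proof.}
With the convention $0^{-1/d}=+\infty$, every finite nonnegative measure $\nu$ on $\R^d$ satisfies
\begin{equation}
\label{identity}
\int\nu(\{x\})^{-1/d}\,d\nu(x)=
\begin{cases}
\sum_i m_i^\theta&\text{if }\nu=\sum_i m_i\delta_{x_i}\text{ with distinct }x_i,\\
+\infty&\text{if $\nu$ is not purely atomic.}
\end{cases}
\end{equation}
Indeed, an atom of mass $m_i$ contributes $m_i\cdot m_i^{-1/d}$, and the integrand is infinite away from the atoms. We bound this integral directly by the limiting interfacial energy. There is then no need to locate the particles or to separate them from each other.

\paragraph{Related work.}
The proof in \cite[Section 2]{BPR} obtains compactness from the second concentration-compactness lemma of Lions \cite[Lemma I.1]{Lions}. For the lower bound it cuts the sequence into separated pieces using a truncation lemma of Choksi and Peletier \cite[Lemma 5.3]{CP}, and for the upper bound it uses a density argument.

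Truncation can be avoided by using Lions' lemma with its optimal constant, and this is the shortest earlier route that we know. The work then lies in the proof of that lemma (see also \cite[Chapter I, Lemma 4.8]{Struwe}). There one extracts a second limit measure from the gradients, extends a reverse H\"older inequality from test functions to Borel sets, removes the diffuse part of $\nu$ by a Radon--Nikodym or differentiation argument, and localises at each atom. We keep Lions' starting point, which is to apply the Sobolev inequality after multiplying by a test function. All four of the later steps are replaced by one use of H\"older's inequality and monotone convergence. Limits of the same form for integral functionals with superlinear growth in the gradient were obtained by Monteil and Pegon \cite{MP} through a profile decomposition.

Two further ingredients have precedents. Summing the relative isoperimetric inequality over cubes, with a non-optimal constant, is a familiar compactness device; see e.g.\ \cite{GN}. Writing a concave cost as the integral of a negative power of the local mass, as in \eqref{identity}, is standard in branched transport \cite{MSM,BBS}, and comparable estimates on small sets are used in \cite{BBS} to prove lower semicontinuity. Our contribution is to combine these ideas in a way that keeps the optimal constant.

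\paragraph{Outline of the paper.}
Section \ref{Limit} contains the whole proof of compactness and Gamma-convergence. Section \ref{Min}, which is independent of it, treats the other theorem of \cite{BPR}, the description of minimisers by power diagrams.

\section{The Limit of Small Volume Fraction}
\label{Limit}

Besides elementary measure theory and $BV$ calculus we use two classical facts.
\begin{itemize}
\item[(a)] \emph{The sharp Sobolev inequality} \cite{FF,Mazya}. If $w\in BV(\R^d)$ has compact support, then
\[
c_d\Big(\int_{\R^d}|w|^{1/\theta}\,dx\Big)^\theta\le\int_{\R^d}|\nabla w|.
\]
This is the functional form of the isoperimetric inequality. It passes from smooth functions to $BV$ by mollification.
\item[(b)] \emph{Continuity of the transport cost.} Let $\mu_n\wto\mu$ and $\nu_n\wto\nu$ be nonnegative measures of mass $|\Omega|$ on $\overline\Omega$, with $\mu_n$ and $\mu$ absolutely continuous. Then $W_p(\mu_n,\nu_n)\to W_p(\mu,\nu)$. See \cite[Theorem 7.12]{Villani}, and \cite{Pratelli} for the equality of the infima over maps and over plans.
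\end{itemize}
We extend each $v\in K_n$ by zero to $\R^d$. Since its trace vanishes, this does not change its total variation \cite[Section 5.4]{EG}. If $v_n\in K_n$ and $v_n\wto\nu$, then $\nu$ is a nonnegative measure of mass $|\Omega|$ on the compact set $\overline\Omega$. Moreover $\|\frac{n-v_n}{n-1}-1\|_{L^1(\Omega)}\le\frac{2|\Omega|}{n-1}$, so (b) gives
\begin{equation}
\label{transport}
W_p\Big(\frac{n-v_n}{n-1},v_n\Big)\to W_p(1,\nu).
\end{equation}
Thus only the interfacial term requires an argument. Here and in the next lemma $n$ may run through any subsequence of the integers.

\begin{Lemma}[The interfacial energy controls the limit measure]
\label{Key}
If $v_n\in K_n$ and $v_n\wto\nu$, then
\[
c_d\int\nu(\{x\})^{-1/d}\,d\nu(x)\;\le\;L:=\liminf_{n\to\infty}\,n^{-1/d}\int_\Omega|\nabla v_n|.
\]
\end{Lemma}

\begin{proof}
Fix $r>0$. Choose finitely many nonnegative functions $\phi_j\in C_c^\infty(\R^d)$, with supports $S_j$ of diameter less than $r$, such that $\sum_j\phi_j=1$ on $\overline\Omega$. Since $v_n$ takes only the values $0$ and $n$, we have $(n^{-1/d}v_n)^{1/\theta}=v_n$. Hence (a) for $w=n^{-1/d}\phi_jv_n$ and the product rule give
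\[
c_d\Big(\int\phi_j^{1/\theta}v_n\,dx\Big)^\theta
\le n^{-1/d}\int\phi_j\,|\nabla v_n|+n^{-1/d}\,|\Omega|\,\|\nabla\phi_j\|_\infty .
\]
Sum over $j$ and let $n\to\infty$ to obtain
\begin{equation}
\label{sum}
c_d\sum_j\Big(\int\phi_j^{1/\theta}\,d\nu\Big)^\theta\le L.
\end{equation}
For $x\in S_j$ the open ball $B(x,r)$ contains $S_j$. Together with H\"older's inequality on $S_j$, this yields
\begin{equation}
\label{Holder}
\int\frac{\phi_j(x)}{\nu(B(x,r))^{1/d}}\,d\nu(x)
\le\frac{1}{\nu(S_j)^{1/d}}\int\phi_j\,d\nu
\le\Big(\int\phi_j^{1/\theta}\,d\nu\Big)^\theta .
\end{equation}
(If $\nu(S_j)=0$, the two outer expressions vanish and we omit the middle one.) Summing over $j$ and using \eqref{sum}, we find
\[
c_d\int\nu(B(x,r))^{-1/d}\,d\nu(x)\le L.
\]
As $r\downarrow0$ the integrand increases to $\nu(\{x\})^{-1/d}$, and monotone convergence completes the proof.
\end{proof}

\begin{Remark}[Why no constant is lost]
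The partition of unity may cut through particles. This is harmless, because the cost of the cuts is $O(n^{-1/d})$ and the weights $\phi_j$ appear linearly on the left of \eqref{Holder}, where they add up to one.
\end{Remark}

\begin{Theorem}[Compactness]
\label{Comp}
Let $v_n\in K_n$ satisfy $\sup_nF_{p,n}(v_n)<\infty$. Then $(v_n)$ has a weakly-$*$ convergent subsequence, and the limit of every such subsequence belongs to $K$.
\end{Theorem}

\begin{proof}
The measures $v_n\,dx$ have mass $|\Omega|$ and live on $\overline\Omega$, so a subsequence converges. For any limit $\nu$, Lemma \ref{Key} shows that the integral in \eqref{identity} is finite. Therefore $\nu\in K$.
\end{proof}

\begin{Theorem}[Gamma-convergence]
\label{Gamma}
The energies $F_{p,n}$ Gamma-converge to $F_p$ for the weak-$*$ convergence of Radon measures on $\R^d$. More precisely:
\begin{itemize}
\item[(i)] If $v_n\in K_n$ and $v_n\wto\nu$, then $F_p(\nu)\le\liminf_{n\to\infty}F_{p,n}(v_n)$, whether or not $\nu\in K$.
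\item[(ii)] For every $\nu\in K$ there are $v_n\in K_n$ with $v_n\wto\nu$ and $F_{p,n}(v_n)\to F_p(\nu)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Part (i) follows from Lemma \ref{Key}, \eqref{identity} and \eqref{transport}. It holds along subsequences too, so it also covers sequences with terms outside $K_n$, which have infinite energy. For $\nu\notin K$ it follows that any sequence converging to $\nu$ is a recovery sequence.

For (ii), let $\nu=\sum_im_i\delta_{x_i}\in K$. We round the atoms to a lattice and replace them by balls. Let $R_n$ be the radius of a ball of volume $|\Omega|/n$, and define the finite set
\[
Z_n=\big\{z\in3R_n\mathbb{Z}^d:\overline{B(z,R_n)}\subset\Omega\big\}.
\]
Since $R_n\to0$, any fixed ball in $\Omega$ meets $Z_n$ for all large $n$. Hence $\operatorname{dist}(x,Z_n)\to0$ for each $x\in\overline\Omega$. It suffices to define $v_n$ for large $n$, when $Z_n\neq\emptyset$. Let $z_{n,i}$ be a point of $Z_n$ nearest to $x_i$, and put
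\[
M_n(z)=\sum_{i\,:\,z_{n,i}=z}m_i,\qquad v_n=n\sum_{z\in Z_n}\chi_{B_n(z)},
\]
where $B_n(z)$ is the ball with centre $z$ and volume $M_n(z)/n$, which is empty if $M_n(z)=0$. These balls have radius at most $R_n$, so their closures are disjoint and lie in $\Omega$. Thus $v_n\in K_n$. For $f\in C(\overline\Omega)$, dominated convergence of the series gives
\[
\int_\Omega fv_n\,dx=\sum_i\frac{m_i}{|B_n(z_{n,i})|}\int_{B_n(z_{n,i})}f\,dx\;\longrightarrow\;\sum_im_if(x_i),
\]
so $v_n\wto\nu$. Finally, since $t\mapsto t^\theta$ is subadditive,
\[
n^{-1/d}\int_\Omega|\nabla v_n|=c_d\sum_{z\in Z_n}M_n(z)^\theta\le c_d\sum_im_i^\theta .
\]
With \eqref{transport} this gives $\limsup_nF_{p,n}(v_n)\le F_p(\nu)$, and (i) supplies the opposite inequality for the lower limit.
\end{proof}

\section{Minimisers of the Limit Energy}
\label{Min}

As in \cite[Section 4]{BPR}, we now allow any coefficient $\lambda>0$ in front of the interfacial term:
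\[
F_p^\lambda(\nu)=\lambda\sum_im_i^\theta+W_p(1,\nu),\qquad\nu\in K.
\]
The next theorem is proved in \cite{BPR}, for finitely supported minimisers, from two Euler-Lagrange equations and the convergence of Kantorovich potentials. We deduce it from a single comparison. The mechanism is not new. It combines the optimality of power cells \cite{AHA} with concavity in the masses, as in the proof by Bourne and Roper \cite{BR} that the generalised Lloyd algorithm decreases the energy when $p=2$. The comparison also shows that the support is finite, which was proved for $p=d=2$ in \cite{BPT}.

\begin{Theorem}[Minimisers generate centroidal $p$-power diagrams]
\label{Power}
Let $\nu=\sum_im_i\delta_{x_i}\in K$ satisfy $F_p^\lambda(\nu)\le F_p^\lambda(\mu)$ for every finitely supported $\mu\in K$. Define
\[
w_i=-\lambda\theta m_i^{-1/d},\qquad
P_i=\big\{x\in\Omega:|x-x_i|^p-w_i\le|x-x_j|^p-w_j\ \text{ for all }j\big\}.
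\]
Then $\nu$ has finitely many atoms and $|P_i|=m_i$ for every $i$. If $x_i\in\Omega$, then
\begin{equation}
\label{centroid}
\int_{P_i}(x_i-x)|x_i-x|^{p-2}\,dx=0.
\end{equation}
\end{Theorem}

\begin{proof}
If there are infinitely many atoms, then $w_i\to-\infty$. Since $\Omega$ is bounded, in every case the cells $P_i$ cover $\Omega$ and only finitely many are nonempty. Fix an index $k$, choose a measurable partition $\{Q_i\}$ of $\Omega$ with $Q_i\subset P_i$ and $Q_k=P_k$, and let $a_i=|Q_i|$.

Let $T$ be any map with $T_\#1=\nu$. If $x\in Q_i$ and $T(x)=x_j$, then $|x-T(x)|^p-w_j\ge|x-x_i|^p-w_i$. Integrating, and taking the infimum over $T$, gives
\[
W_p(1,\nu)\ge\sum_i\int_{Q_i}|x-x_i|^p\,dx+\sum_i(m_i-a_i)w_i .
\]
The last series converges because $\sum_im_i^\theta<\infty$. On the other hand, for any points $y_i\in\overline\Omega$, sending $Q_i$ to $y_i$ and using subadditivity of $t^\theta$ gives
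\[
F_p^\lambda(\nu)\le F_p^\lambda\Big(\sum_ia_i\delta_{y_i}\Big)\le\lambda\sum_ia_i^\theta+\sum_i\int_{Q_i}|x-y_i|^p\,dx.
\]
The two estimates combine to
\begin{equation}
\label{compare}
\lambda\sum_i\Big[m_i^\theta+\theta m_i^{-1/d}(a_i-m_i)-a_i^\theta\Big]
\le\sum_i\int_{Q_i}\big(|x-y_i|^p-|x-x_i|^p\big)\,dx.
\end{equation}
By strict concavity of $t^\theta$, each square bracket is nonnegative and vanishes only if $a_i=m_i$. Taking $y_i=x_i$ for all $i$ therefore shows that $|P_k|=m_k$. As $k$ was arbitrary, no cell is empty, so there are finitely many atoms.

Now take $y_i=x_i$ for $i\ne k$ only. Then \eqref{compare} says that $x_k$ minimises $y\mapsto\int_{P_k}|x-y|^p\,dx$ over $\overline\Omega$. By dominated convergence this function can be differentiated under the integral sign for every $p\ge1$. If $x_k\in\Omega$, its gradient vanishes at $x_k$, which is \eqref{centroid}.
\end{proof}

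\begin{thebibliography}{99}

\bibitem{AHA}
F.~Aurenhammer, F.~Hoffmann and B.~Aronov.
Minkowski-type theorems and least-squares clustering.
\emph{Algorithmica}, 20:61--76, 1998.

\bibitem{BPR}
D.~P. Bourne, M.~A. Peletier and S.~M. Roper.
Hexagonal patterns in a simplified model for block copolymers.
\emph{SIAM J. Appl. Math.}, 74:1315--1337, 2014. arXiv:1305.6540.

\bibitem{BPT}
D.~P. Bourne, M.~A. Peletier and F.~Theil.
Optimality of the triangular lattice for a particle system with Wasserstein interaction.
\emph{Comm. Math. Phys.}, 329:117--140, 2014. arXiv:1212.6973.

\bibitem{BR}
D.~P. Bourne and S.~M. Roper.
Centroidal power diagrams, Lloyd's algorithm and applications to optimal location problems.
\emph{SIAM J. Numer. Anal.}, 53:2545--2569, 2015. arXiv:1409.2786.

\bibitem{BBS}
L.~Brasco, G.~Buttazzo and F.~Santambrogio.
A Benamou--Brenier approach to branched transport.
\emph{SIAM J. Math. Anal.}, 43:1023--1040, 2011. arXiv:1004.3358.

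\bibitem{CP}
R.~Choksi and M.~A. Peletier.
Small volume fraction limit of the diblock copolymer problem: I. Sharp interface functional.
\emph{SIAM J. Math. Anal.}, 42:1334--1370, 2010. arXiv:0907.2224.

\bibitem{EG}
L.~C. Evans and R.~F. Gariepy.
\emph{Measure Theory and Fine Properties of Functions}.
CRC Press, 1992.

\bibitem{FF}
H.~Federer and W.~H. Fleming.
Normal and integral currents.
\emph{Ann. of Math.}, 72:458--520, 1960.

\bibitem{GN}
M.~Goldman and M.~Novaga.
Volume-constrained minimizers for the prescribed curvature problem in periodic media.
\emph{Calc. Var. Partial Differential Equations}, 44:297--318, 2012.

\bibitem{Lions}
P.-L. Lions.
The concentration-compactness principle in the calculus of variations. The limit case, Part 1.
\emph{Rev. Mat. Iberoamericana}, 1(1):145--201, 1985.

\bibitem{MSM}
F.~Maddalena, S.~Solimini and J.-M. Morel.
A variational model of irrigation patterns.
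\emph{Interfaces Free Bound.}, 5:391--415, 2003.

\bibitem{Mazya}
V.~G. Maz'ya.
Classes of domains and imbedding theorems for function spaces.
\emph{Soviet Math. Dokl.}, 1:882--885, 1960.

\bibitem{MP}
A.~Monteil and P.~Pegon.
Mass concentration in rescaled first order integral functionals.
arXiv:2203.01250, 2022.

\bibitem{Pratelli}
A.~Pratelli.
On the equality between Monge's infimum and Kantorovich's minimum in optimal mass transportation.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 43:1--13, 2007.

\bibitem{Struwe}
M.~Struwe.
\emph{Variational Methods}. Fourth edition.
Springer, 2008.

\bibitem{Villani}
C.~Villani.
\emph{Topics in Optimal Transportation}.
American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
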